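\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[inline]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{claim}{Claim}[lem]
\numberwithin{equation}{lem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
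\newcommand{\tF}{\widetilde{F}}
\newcommand{\ol}{\overline}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\Sm}{\operatorname{\mathbf{Sm}}}
\newcommand{\Nis}{\operatorname{Nis}}
\newcommand{\Zar}{\operatorname{Zar}}
\newcommand{\RSCNis}{\mathbf{RSC}_{\Nis}}
\newcommand{\CI}{\mathbf{CI}^{\tau,sp}_{\Nis}}
\newcommand{\ulMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\title[The Gersten conjecture with modulus]{The Gersten conjecture with modulus\\ for reciprocity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Gersten conjecture with modulus for every reciprocity sheaf over a perfect field.
Let $D$ be an effective divisor on a smooth scheme $X$, with simple normal crossing support and arbitrary multiplicities.
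Then the sheaf of sections with modulus $(X,D)$ is Cohen-Macaulay, its Zariski and Nisnevich cohomology agree, and its Cousin complex is exact on each local ring of $X$.
This extends the Zariski-Nagata purity theorem of R\"ulling and Saito to all cohomological degrees, and Saito's purity theorem to divisors with crossings.
Resolution of singularities is not used.
The proof decomposes a section on a torus into pieces whose wild ramification comes from a single character.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to show that each step of the ramification filtration of a reciprocity sheaf, along a divisor with simple normal crossings, has a Gersten resolution.

\begin{para}
Let $k$ be a perfect field and let $F$ be a reciprocity sheaf in the sense of Kahn, Saito and Yamazaki \cite{KSY2}.
Examples are the homotopy invariant sheaves with transfers, commutative algebraic groups, the Hodge-Witt sheaves, the characters of the fundamental group, and the Brauer group.
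Let $X$ be a smooth $k$-scheme and $D$ an effective divisor on $X$.
The sections of $F$ on $X\setminus |D|$ with modulus $(X,D)$ form a subgroup $\tF(X,D)$, and by localizing on $X$ one obtains a Nisnevich sheaf $\tF_{(X,D)}$.
As $D$ varies these sheaves form the motivic ramification filtration of $F$.
By \cite{RS} it recovers the Rosenlicht-Serre conductor, the Kato-Matsuda conductor, and the irregularity of rank one connections.

The modulus is defined by a global condition on a compactification, and it is a basic problem to understand it locally.
R\"ulling and Saito treat the case of sections.
Suppose that $(X,D)$ has a smooth projective compactification with simple normal crossing boundary.
They prove in \cite{RS-ZNP} that membership in $\tF(X,D)$ can be checked at the generic points of $D$, and in \cite{RS-HLS} that it can be checked with higher local symbols along Par\v{s}in chains.
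The first result is a Zariski-Nagata purity theorem. It corresponds to the degrees $i\le 1$ of the statement
\begin{equation}\label{intro:CM}
H^i_x(X_{\Nis},\tF_{(X,D)})=0\quad\text{for all } x\in X^{(c)}\text{ and all } i\neq c.
\end{equation}
To compute the higher cohomology of $\tF_{(X,D)}$ by a complex of local groups and boundary maps along chains of points, one needs \eqref{intro:CM} in all degrees.
\end{para}

\begin{para}
For homotopy invariant $F$ the vanishing \eqref{intro:CM} goes back to Voevodsky \cite{Voe}.
For general $F$ it was proved by Saito when $|D|$ is smooth or empty, see \cite[Theorems 0.2 and 0.5]{S-purity}.
If $D$ has crossings, the degrees $i\le 1$ are covered by \cite[Theorem 2.3]{S-log} for reduced $D$, and by \cite{RS-ZNP} under the hypothesis above.
Particular sheaves can be studied through explicit generators. We refer to \cite{RR} and \cite{KM} for Hodge-Witt sheaves with modulus, and to \cite[2.5]{RS-K} for the Cousin resolution of relative Milnor $K$-sheaves, where the modulus prescribes zeros instead of poles.
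\end{para}

Our main result settles the general case.

\begin{thm}[see Theorem \ref{thm:purity}, Proposition \ref{prop:Zar}, Corollary \ref{cor:Gersten}]\label{intro:thm}
Let $F$ be a reciprocity sheaf over a perfect field $k$. Let $X$ be a smooth $k$-scheme and $D$ an effective divisor on $X$ such that $|D|$ has simple normal crossings.
\begin{enumerate}[label=(\arabic*)]
\item\label{intro:thm1} The vanishing \eqref{intro:CM} holds.
\item\label{intro:thm2} We have $H^i(X_{\Zar},\tF_{(X,D)})=H^i(X_{\Nis},\tF_{(X,D)})$ for all $i$.
\item\label{intro:thm3} Let $W$ be the spectrum of a local ring of $X$, with generic point $\xi$. Then the Cousin complex
\begin{multline*}
0\to \tF(W,D_W)\to F(\xi)\to \bigoplus_{x\in W^{(1)}}H^1_x(X,\tF_{(X,D)})\\
\to\bigoplus_{x\in W^{(2)}}H^2_x(X,\tF_{(X,D)})\to\cdots
\end{multline*}
is exact.
\end{enumerate}
\end{thm}

There is no condition on the characteristic, the multiplicities of $D$, the level of $F$, or the existence of a good compactification.
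The terms of the complex are computed in Theorem \ref{thm:purity}, and the graded pieces of the ramification filtration are pure as well, see Corollary \ref{cor:gr}.
The normal crossing hypothesis cannot be dropped, see Remark \ref{rmk:sharp}.

\begin{para}
The essential part of the theorem is \ref{intro:thm1}.
Using \cite{S-purity} we reduce it to a statement about the torus $T=\G_m^r$.
Let $S$ be a smooth scheme, and let $M_j\subset F(T\times S)$ consist of the sections with modulus $n_j$ along $t_j=0$.
We have to show that
\begin{equation}\label{intro:cech}
\cdots\to\bigoplus_{i<j<l}M_i\cap M_j\cap M_l\to\bigoplus_{i<j}M_i\cap M_j\to\bigoplus_j M_j\to F(T\times S)
\end{equation}
is exact. This holds for any two subgroups of an abelian group, but it already fails for three lines in a plane.
In examples it can be read off from an expansion into monomials, and we construct a substitute for such an expansion.

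We first average over subgroups of $T[\ell]$ for one large prime $\ell$.
By a lattice estimate, this reduces us to sections which behave like sums of forms $b(t^\chi)\operatorname{dlog}t_{i_1}\cdots\operatorname{dlog}t_{i_n}$ for a single character $\chi$.
On these sections the $M_j$ are ordered by inclusion according to a slope.
The delicate case is that of equal slopes when some exponents of $\chi$ are divisible by the characteristic. We treat it by a transfer along Frobenius, see Proposition \ref{prop:key}.

Fractional multiplicities and Kummer covers have been used in the theory of modulus pairs by Koizumi \cite{Koi} and by Koizumi, Miyazaki and Saito \cite{KMS}.
Part \ref{intro:thm2} is reduced by d\'evissage to the case $D=\emptyset$. That case belongs to the statements conjectured in \cite[Conjecture 1]{KSY1}, and it follows from \cite{S-purity} by the method of Gabber described in \cite{CTHK}.
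\end{para}

\begin{nota}
\begin{enumerate}
\item Throughout, $k$ is a perfect field of characteristic $p\ge 0$, and $\Sm$ is the category of smooth separated $k$-schemes of finite type. Products are over $k$. Presheaves are extended to essentially smooth schemes and pairs by taking colimits.
\item We set $\Lambda=\Z_{(p)}$ if $p>0$ and $\Lambda=\Q$ if $p=0$. We write $\Lambda_{>0}$ for the set of positive elements. Note that $\Lambda^\times$ is dense in $\mathbb{R}$.
\item The set of points of codimension $c$ of a scheme $X$ is $X^{(c)}$. Cohomology is Nisnevich cohomology, unless indicated otherwise.
\end{enumerate}
\end{nota}

\section{Preliminaries on reciprocity sheaves}

We collect the results that we use from \cite{KMSY1}, \cite{KSY2} and \cite{S-purity}, and we write down some explicit homotopies.

\begin{para}\label{para:MCor}
A {\em modulus pair} $\sX=(X,D)$ is a separated $k$-scheme of finite type together with an effective Cartier divisor whose complement, the {\em interior}, is smooth and dense.
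A morphism $(X,D)\to (Y,E)$ in the category $\ulMCor$ of \cite{KMSY1} is a finite correspondence between the interiors with the following property.
If a valuation $v$ of the function field of one of its components has a center on $X$, then it has a center on $Y$, and $v(D)\ge v(E)$.
We put
\[(X,D)\otimes (Y,E)=(X\times Y,\, D\times Y+X\times E),\qquad \bcube=(\P^1,\infty),\]
and we write $S$ for $(S,\emptyset)$. We call $(X,D)$ an {\em SNC pair} if $X\in\Sm$ and $|D|$ has simple normal crossings.

We denote by $\CI$ the category of additive presheaves $G$ on $\ulMCor$ which satisfy the following for all $\sX=(X,D)$.
\begin{enumerate}[label=(\alph*)]
\item The presheaf $G_{\sX}: U\mapsto G(U,D_U)$ is a sheaf on $X_{\Nis}$.
\item $G(\sX)=G(\bcube\otimes\sX)$.
\item The restriction $G(\sX)\to G(X\setminus|D|)$ is injective.
\item\label{para:MCor-d} $G(\sX)=\varinjlim_m G(\ol{X},\ol{D}+mB)$, where $\ol{X}$ is proper, $\ol{D}$ and $B$ are effective Cartier divisors, $X=\ol{X}\setminus|B|$, and $\ol{D}_{|X}=D$.
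\end{enumerate}
These conditions pass to direct summands of $G$, and to $G^{\sY}:=G(\sY\otimes -)$ for any modulus pair $\sY$.
A finite flat morphism $f:X'\to X$ of degree $e$ in $\Sm$ induces a transfer $f_*:G(X',f^*D)\to G(X,D)$ with $f_*f^*=e$.
\end{para}

\begin{thm}[Saito]\label{thm:Saito}
Let $G\in\CI$ and let $\sX=(X,D)$ be an SNC pair.
\begin{enumerate}[label=(\arabic*)]
\item\label{Saito1} If $S\in\Sm$ is connected, then $G(S)\to G(k(S))$ is injective.
\item\label{Saito2} For the projection $\pi:\P^1\times X\to X$ we have $R\pi_*G_{\bcube\otimes\sX}=G_{\sX}$.
\item\label{Saito3} Let $H\subset X$ be a smooth divisor which is transversal to $|D|$, and let $j:X\setminus H\to X$ be the inclusion. Then $R^ij_*j^*G_{\sX}=0$ for $i>0$.
\end{enumerate}
\end{thm}
For these statements see Theorem 3.1, Theorem 0.6 and Corollary 8.6(3) of \cite{S-purity}, respectively.

\begin{para}\label{para:RSC}
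Let $\RSCNis$ be the category of reciprocity sheaves. For $F\in\RSCNis$ the groups $\tF(X,D)$ define an object $\tF\in\CI$ with $\tF(S)=F(S)$ for $S\in \Sm$, see \cite[2.2]{RS-ZNP}.
Let $(X,D)$ be a proper modulus pair with interior $U$.
By \cite[Theorem 3.2.1]{KSY2} and Theorem \ref{thm:Saito}\ref{Saito1}, a section $a\in F(U)$ lies in $\tF(X,D)$ if and only if
\begin{equation}\label{eq:criterion}
(\rho_*\div f)^*a=0\quad\text{in } F(L).
\end{equation}
Here $L$ runs through the function fields over $k$, and $\rho:C\to X$ runs through the $k$-morphisms from integral regular projective $L$-curves with $\rho(C)\not\subset|D|$. The function $f\in L(C)^\times$ is subject to $f\equiv 1\bmod\rho^*D$, and $\rho_*\div f$ is the resulting zero-cycle on $U_L$.
\end{para}

In the rest of this section $F\in\RSCNis$ and $Y\in\Sm$.

\begin{lem}\label{lem:p}
If $p>0$, then $p\cdot\tF(X,pD)\subset\tF(X,D)$ for every modulus pair $(X,D)$.
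\end{lem}
\begin{proof}
By \ref{para:MCor}\ref{para:MCor-d} we may assume that $X$ is proper. Now use \eqref{eq:criterion} and note that $f\equiv1\bmod\rho^*D$ implies $f^p\equiv 1\bmod p\,\rho^*D$.
\end{proof}

For $b\in F(\A^1\times Y)$ and a monic polynomial $P\in\sO(Y)[x]$, let $b[P]\in F(Y)$ be the pullback of $b$ along the finite correspondence $\div P$.
The same notation makes sense for $b\in F(\G_m\times Y)$ if $P(0)$ is a unit.
We have $b[PQ]=b[P]+b[Q]$ and $b[x-u]=b(u)$.
The next lemma is a form of the classical description of the generalized Jacobians of $\P^1$.

\begin{lem}\label{lem:poly}
Let $b\in\tF((\P^1,R_0\cdot 0+R_\infty\cdot\infty)\otimes Y)$, where $R_0\ge 0$ and $R_\infty\ge1$.
Let $P$ and $Q$ be monic of degree $e$, with invertible constant terms in case $R_0>0$.
If $P-Q$ is divisible by $x^{R_0}$ and has degree $\le e-R_\infty$, then $b[P]=b[Q]$.
\end{lem}
\begin{proof}
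On the divisor of $(1-\tau)P+\tau Q$ we have $\tau(P-Q)=P$.
Let $v$ be a valuation on one of its components, with a center on $Y$.
If $v(x)<0$, then $v(\tau)\le R_\infty v(x)$. If $v(x)>0$ and $R_0>0$, then $v(\tau)\le -R_0v(x)$.
Hence this divisor is a morphism $\bcube\otimes Y\to(\P^1,R_0\cdot 0+R_\infty\cdot\infty)\otimes Y$. Its restrictions to $\tau=0$ and $\tau=1$ induce the same map on $\tF$.
\end{proof}

\begin{lem}\label{lem:split}
Let $e>R\ge 1$ be integers. For $b\in F(\G_m\times Y)$ define, with $s$ as the coordinate on the first factor,
\begin{align*}
\alpha^*b&=b[x^e-sx^{e-1}+1]-b[x^{e-1}+1]\in F(\A^1\times Y),\\
\beta^*b&=b[x^e+x-s]-b[x^e+1]\in F(\G_m\times Y).
\end{align*}
\begin{enumerate}[label=(\arabic*)]
\item\label{split1} If $b\in\tF((\P^1,R\cdot\infty)\otimes Y)$, then $\alpha^*(b_{|\G_m\times Y})=b$.
\end{enumerate}
Assume now that $b\in\tF((\P^1,R(0+\infty))\otimes Y)$.
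\begin{enumerate}[label=(\arabic*),resume]
\item\label{split2} We have $b=\alpha^*b+\beta^*b$ on $\G_m\times Y$.
\item\label{split3} Let $l,n\ge1$ with $n/l\ge R/e$. Then the pullback of $\beta^*b$ along $(z,s)\mapsto z^{-l}s$ lies in $\tF((\A^1,n\cdot 0)\otimes\G_m\times Y)$.
\item\label{split4} Let $q\neq p$ be a prime. There is a zero-cycle $\theta$ on $\G_m$, depending only on $q$ and $R$, such that $q\,\theta^*b-\alpha^*b\in F(Y)$. Here $\theta$ acts on $\G_m$ by translation.
\end{enumerate}
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:poly} over the base $\A^1\times Y$ or $\G_m\times Y$.
For \ref{split1}, compare $(x-s)(x^{e-1}+1)$ with $x^e-sx^{e-1}+1$.
For \ref{split2}, use
\[(x-s)(x^{e-1}+1)(x^e+1)-(x^e-sx^{e-1}+1)(x^e+x-s)=sx^{e-1}(x-s-1).\]
For \ref{split3}, note that a valuation on $x^e+x=z^{-l}s$ with $v(z)\ge0$ and $v(s)=0$ satisfies $e\,v(x)=-l\,v(z)$. Thus $R|v(x)|\le n\,v(z)$.

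For \ref{split4}, put
\[P=1+x^{2R}\sum_{i<R}\binom{1/q}{i}(-x)^{-i}\in k[x],\qquad \theta=\div P-\div(x^{2R}+1).\]
With $P_s=s^{2R}P(x/s)$ we have $q\,\theta^*b=b[P_s^q]-b[(x^{2R}+s^{2R})^q]$.
The two polynomials
\[P_s^q\cdot(x^e+1)\quad\text{and}\quad (x^{2R}+s^{2R})^q\cdot(x^e-sx^{e-1}+1)\]
are congruent to $s^{2Rq}$ modulo $x^R$, and both have the form $x^{2Rq+e}(1-s/x+O(x^{-R}))$.
Hence $q\,\theta^*b-\alpha^*b=b[x^{e-1}+1]-b[x^e+1]$, which does not depend on $s$.
\end{proof}

\section{A translation argument}

In this section $F\in\RSCNis$ and $S\in\Sm$.
We need Zariski-Nagata purity for the coordinate hyperplanes in $\A^r\times S$.
Since $S$ is not known to have a good compactification, we cannot quote \cite{RS-ZNP}. We give a direct proof, which moves a curve into general position by a generic translation.

\begin{para}\label{para:Mj}
Let $t_1,\ldots,t_r$ be the coordinates of $\A^r$. Put $H_j=\{t_j=0\}$ and $T=\G_m^r$.
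Given integers $n_1,\ldots,n_r\ge 0$, we set
\[M=F(T\times S),\qquad M_j=\tF\Big(\big(\A^r\setminus\textstyle\bigcup_{i\neq j}H_i,\; n_jH_j\big)\otimes S\Big)\subset M.\]
\end{para}

\begin{prop}\label{prop:ZN}
If all $n_j\ge 1$, then $\bigcap_jM_j=\tF((\A^r,\sum_j n_jH_j)\otimes S)$.
\end{prop}
\begin{proof}
The inclusion $\supset$ is clear. Let $a\in\bigcap_jM_j$.
Choose a compactification $\ol{S}$ of $S$ whose boundary supports an effective Cartier divisor $B_S$.
On $\ol{X}=(\P^1)^r\times\ol{S}$ put $B=B_S+\sum_j\{t_j=\infty\}$.
For $m$ large and all $j$, the section $a$ has modulus $(\ol{X},D_j)$, where
\[D_j=n_jH_j+m\sum_{i\ne j}H_i+mB.\]
We verify \eqref{eq:criterion} for $D=\sum_jn_jH_j+mB$. Let $L$, $\rho:C\to\ol{X}$ and $f\equiv1\bmod\rho^*D$ be given.

Let $R$ be the local ring of $\A^r_L$ at the origin and $L'$ its fraction field.
The action of $\G_a^r$ on $(\P^1)^r$ extends $\rho$ to a morphism $\tilde\rho:C_R\to\ol{X}$.
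The scheme $C_R$ is regular, and the divisor $E=\tilde\rho^*D$ is finite over $R$.
Choose a nonempty finite set of closed points of $C$ which contains $|\rho^*D|$ and avoids $\div f$.
In the semilocal ring of $C_R$ at this set, $f$ lifts to a unit $\tilde f$ with $\tilde f\equiv1\bmod E$.
The components of $\div\tilde f$ are finite and flat over $R$, and they do not meet $E$.
We obtain a section
\[(\tilde\rho_*\div\tilde f)^*a\in F(R),\]
which restricts to $(\rho_*\div f)^*a$ at the closed point.
By Theorem \ref{thm:Saito}\ref{Saito1} it suffices to show that it vanishes in $F(L')$.

For $i\ne j$ the map $(t_i,t_j):C\to(\P^1_L)^2$ is not dominant. Therefore no point of $C_{L'}$ is mapped to $H_i\cap H_j$ by $\tilde\rho$.
So at each point of $C_{L'}$ the divisor $E$ agrees with one of the divisors $\tilde\rho^*D_j$.
By weak approximation we can write $\tilde f=f_1\cdots f_r$ on $C_{L'}$, with $f_j\equiv1\bmod\tilde\rho^*D_j$.
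Each $(\tilde\rho_*\div f_j)^*a$ vanishes, because $a$ has modulus $(\ol{X},D_j)$.
\end{proof}

\section{Sections on tori}\label{sec:tori}

In this section $F\in\RSCNis$, and we fix $S\in\Sm$.
We introduce ramification filtrations along arbitrary cocharacters of a torus. Then we compute them on those sections which depend wildly on only one character.

\begin{defn}
Let $Y\in\Sm$ and $b\in F(\G_m\times Y)\otimes\Lambda$.
We say that $b$ is {\em tame} if it lies in $\tF((\P^1,0+\infty)\otimes Y)\otimes\Lambda$. We say that $b$ is {\em additive} if $b(uu')=b(u)+b(u')$ on $\G_m^2\times Y$.
\end{defn}

Part \ref{add3} of the following lemma is a weak form of the description of the contractions of $F$ by Milnor $K$-theory in \cite[Proposition 9.3]{BRS}.

\begin{lem}\label{lem:add}
Let $b\in F(\G_m\times Y)\otimes\Lambda$.
\begin{enumerate}[label=(\arabic*)]
\item\label{add1} If $b$ is tame, then $b-b(1)$ is additive. If there is an $i$ with $b(u^\ell)=\ell^i\,b(u)$ for all primes $\ell$, then $b$ is tame. In particular, additive sections are tame.
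\item\label{add2} Assume that $b$ is additive and that $q$ is a power of $p>0$. Let $y:\G_m\times Y'\to Y$ be a morphism in $\Sm$. Then the transfer of $b(u,y(u^q))$ along $u\mapsto u^q$ is $b(u,y(u))$.
\item\label{add3} If $b'\in F(\G_m^2\times Y)\otimes\Lambda$ is additive in both variables, then $b'(u,u)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{add1}. The first statement follows from Lemma \ref{lem:poly} for $(x-u)(x-u')$ and $(x-uu')(x-1)$.
For the second, choose a prime $\ell\ne p$ so large that $b$ has modulus $(\P^1,\ell(0+\infty))\otimes Y$.
Let $[\ell]$ be the $\ell$th power map. Then $[\ell]_*b$ is tame, and $\ell\,b=[\ell]_*[\ell]^*b=\ell^i[\ell]_*b$.

\ref{add2}. Pull $b$ back along $y$ and apply Lemma \ref{lem:poly} to $x^q-u$ and $(x-u)(x-1)^{q-1}$. Note that $b(1)=0$.

\ref{add3}. The section $c(u)=b'(u,u)$ satisfies $c(u^\ell)=\ell^2c(u)$ and $c(1)=0$, so it is additive by \ref{add1}.
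Thus $4c=c(u^2)=2c$, which proves the statement if $p\neq2$.
If $p=2$, then by \ref{add2} $c$ is the transfer of $b'(u,u^2)=2c=0$.
\end{proof}

\begin{para}\label{para:bM}
Let $V$ be a free $\Lambda$-module of finite rank. A {\em lattice} in $V$ is a finitely generated subgroup $N$ with $N\otimes\Lambda=V$. It defines the torus $T_N=N\otimes\G_m$.
An inclusion of lattices $N'\subset N$ gives an isogeny $T_{N'}\to T_N$ whose degree is invertible in $\Lambda$. We set
\[\bM(V)=\varinjlim_N F(T_N\times S)\otimes\Lambda.\]
The transfers, divided by the degrees, give a retraction
\[\tr:\bM(V)\to F(T_N\times S)\otimes\Lambda\]
of the natural map. A linear map $\phi:V'\to V$ induces $\phi^*:\bM(V)\to\bM(V')$.
We write such pullbacks as monomial substitutions.
For example, given $v\in V$, we denote by $a(s^vt)\in\bM(\Lambda\oplus V)$ the pullback of $a\in \bM(V)$ along $(\mu,w)\mapsto\mu v+w$.

Let $\nu\in\Lambda_{>0}$. An element of $\bM(\Lambda\oplus V)$ {\em has order $\le\nu$} if it comes from
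\[\tF((\A^1,l\nu\cdot0)\otimes T_N\times S)\otimes\Lambda\]
for some lattice $N\subset V$ and some positive integer $l\in\Lambda^\times$ with $l\nu\in\Z$. Here $\A^1\supset T_{l\Z}$ has the coordinate $s^{1/l}$.
The condition persists when $N$ is made smaller and $l$ more divisible. We define
\[\fil_v^\nu=\{a\in\bM(V)\mid a(s^vt)\text{ has order}\le\nu\}.\]
An element of $\bM(\Lambda\oplus V)$ has order $\le \nu$ if and only if it lies in $\fil^\nu_{(1,0)}$.
\end{para}

\begin{lem}\label{lem:fil}
For each $v\in V$ the submodules $\fil^\nu_v$ form an increasing and exhaustive filtration of $\bM(V)$. They have the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $\phi:V'\to V$ be linear and $v'\in V'$. If $a\in\fil^\nu_{\phi(v')}$, then $\phi^*a\in\fil^\nu_{v'}$. The converse holds if $\phi$ is surjective.
\item\label{F2} $\fil^\nu_v\subset\fil^{\mu\nu}_{\mu v}$ for all $\mu\in\Lambda_{>0}$.
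\item\label{F3} $\fil^\nu_v\cap\fil^{\nu'}_{v'}\subset\fil^{\nu+\nu'}_{v+v'}$.
\item\label{F4} If $p>0$, then $p\cdot\fil^{p\nu}_v\subset\fil^\nu_v$.
\item\label{F5} Let $V=\Lambda^r$ with standard basis $e_1,\ldots,e_r$, and let $N=\Z^r$. Let $M_j$ be as in \ref{para:Mj}, with $n_j\ge1$. Then $M_j\otimes\Lambda\subset\fil_{e_j}^{n_j}$ and $\tr(\fil^{n_j}_{e_j})\subset M_j\otimes\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
The filtration is exhaustive because every section has a modulus.
Properties \ref{F1} and \ref{F2} express the functoriality of $\tF$. For the converse in \ref{F1}, restrict the variable $t$ along a section of $\phi$.

For \ref{F3}, consider $a(s^vs'^{v'}t)$ on a sufficiently small lattice. By Proposition \ref{prop:ZN} it has modulus $(\A^2,l\nu H_1+l\nu'H_2)\otimes T_N\times S$. Now restrict to $s=s'$.
Property \ref{F4} is Lemma \ref{lem:p}.

The first inclusion in \ref{F5} is clear. If $a\in\fil^{n_j}_{e_j}$, then for sufficiently divisible $l$ the section $a$ is defined on $T_{lN}\times S$ and has modulus $ln_j$ along $t_j^{1/l}=0$. This divisor is the pullback of $n_jH_j$, so the transfer of $a$ lies in $M_j\otimes\Lambda$.
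\end{proof}

\begin{para}\label{para:A}
We say that $a\in\bM(V)$ is {\em affine along} $w\in V$ if $a(s^wt)-a(t)$ is additive in $s$.
For a surjective linear form $\chi:V\to\Lambda$ we set
\[A_\chi=\{a\in\bM(V)\mid a\text{ is affine along all }w\in\Ker\chi\}.\]
Lemma \ref{lem:add}\ref{add1} applies on every lattice, and hence
\begin{equation}\label{eq:kernel}
A_\chi\subset\fil_w^\nu\quad\text{for all }w\in\Ker\chi\text{ and }\nu\in\Lambda_{>0}.
\end{equation}

Let $B_n\subset\bM(\Lambda\oplus\Lambda^n)$ be the module of sections $b(x;u_1,\ldots,u_n)$ which are additive in each $u_i$, and put $B=\bigoplus_{n\ge 0}B_n$.
For $b\in B_n$ and $\psi_1,\ldots,\psi_n\in V^\vee$, the pullback of $b$ along $(\chi,\psi_1,\ldots,\psi_n)$ is $\Lambda$-multilinear in the $\psi_i$. It is alternating by Lemma \ref{lem:add}\ref{add3}. This defines a map
\[B_n\otimes\textstyle\bigwedge^nV^\vee\to\bM(V),\qquad b\otimes\omega\mapsto b\cdot\omega.\]
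Its image lies in $A_\chi$, since in the expansion of $b(x;s^{w_1}u_1,\ldots,s^{w_n}u_n)$ all terms containing $s$ twice vanish.
We define
\[d:B_n\to B_{n-1},\qquad db(x;u_2,\ldots,u_n)=b(x;x,u_2,\ldots,u_n),\]
and $d=0$ on $B_0$. Then $d^2=0$ and $b\cdot(\chi\wedge\omega)=db\cdot\omega$.
\end{para}

\begin{lem}\label{lem:expand}
Let $\chi,\psi_2,\ldots,\psi_r$ be a basis of $V^\vee$, with dual basis $v_0,w_2,\ldots,w_r$.
Assume that $a\in\bM(V)$ is affine along $w_2,\ldots,w_r$. Then there is a unique expression
\[a=\sum_{\sigma\subset\{2,\ldots,r\}}b_\sigma\cdot\psi_\sigma,\qquad b_\sigma\in B_{|\sigma|},\quad \psi_\sigma=\textstyle\bigwedge_{j\in\sigma}\psi_j.\]
In particular $a\in A_\chi$. For $m\in\Lambda$ we have $a\in\fil^\nu_{mv_0}$ if and only if all $b_\sigma$ lie in $\fil^\nu_{(m,0)}$.
\end{lem}
\begin{proof}
Write $a=a(x,u_2,\ldots,u_r)$ in the given coordinates, and let $\pi_j$ be the substitution $u_j\mapsto1$.
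The $\pi_j$ are commuting idempotents, and $(1-\pi_j)a$ is additive in $u_j$.
Existence and uniqueness follow, with
\[b_\sigma\cdot\psi_\sigma=\prod_{j\in\sigma}(1-\pi_j)\prod_{j\notin\sigma}\pi_j\;a.\]
Each $\pi_j$ is induced by an endomorphism of $V$ which fixes $v_0$. So the last statement follows from \ref{F1}.
\end{proof}

\begin{lem}\label{lem:slope}
Let $v,v'\in V$ with $\chi(v)>0$ and $\chi(v')>0$. If $\nu/\chi(v)<\nu'/\chi(v')$, then $A_\chi\cap\fil^\nu_v\subset\fil^{\nu'}_{v'}$.
\end{lem}
\begin{proof}
Let $a\in A_\chi\cap\fil^\nu_v$. Choose $v_0$ with $\chi(v_0)=1$, and $R$ with $a\in\fil^R_{v_0}$.
Take $\mu\in\Lambda_{>0}$ such that $\epsilon=\chi(v')-\mu\chi(v)$ is positive.
Then $v'=\mu v+\epsilon v_0+w$ with $w\in\Ker\chi$.
By \ref{F2}, \ref{F3} and \eqref{eq:kernel} we get $a\in\fil_{v'}^{\mu\nu+\epsilon R+\epsilon}$.
As $\mu$ increases to $\chi(v')/\chi(v)$, the upper index tends to $\nu\chi(v')/\chi(v)<\nu'$.
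\end{proof}

\begin{para}\label{para:ZY}
We now study the borderline case of Lemma \ref{lem:slope}. Fix $\lambda\in\Lambda_{>0}$.
For $v\in V$ with $\chi(v)>0$ put
\[A_v=A_\chi\cap\fil_v^{\lambda\chi(v)}.\]
For $m\in\Lambda_{>0}$ we define the following graded submodules of $B$, degree by degree:
\[B(m)=B\cap\fil^{m\lambda}_{(m,0)},\qquad Z=B(1)\cap d^{-1}B(1),\qquad Y=B(1)+dB(1).\]
By \ref{F2} we have $B(m)\subset B(m')$ whenever $m'/m\in\Lambda$.
So the $B(m)$ are totally ordered by inclusion, and $B(m)=B(1)$ for $m\in\Lambda^\times$.

The modules $Z$ and $Y$ are stable under $d$.
For a graded $d$-stable submodule $P\subset B$, let $A[P]\subset A_\chi$ be the span of all $b\cdot\omega$ with $b\in P$.
For every basis as in Lemma \ref{lem:expand} we have $A[P]=\bigoplus_\sigma P_{|\sigma|}\cdot\psi_\sigma$.
\end{para}

\begin{lem}\label{lem:ZY}
Let $v\in V$ with $\chi(v)>0$, and let $v^\perp\subset V^\vee$ be its annihilator.
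\begin{enumerate}[label=(\arabic*)]
\item\label{ZY1} If $\chi(v)\in\Lambda^\times$, then $A_v=B(1)\cdot\bigwedge v^\perp$.
\item\label{ZY2} In all cases $A[Z]\subset A_v$.
\end{enumerate}
Assume now that $p>0$, and put $B^+=B\cap\bigcap_{\nu>\lambda}\fil^\nu_{(1,0)}$.
\begin{enumerate}[label=(\arabic*),resume]
\item\label{ZY3} We have $pB^+\subset Z$. In particular $B(1)/Z$ is killed by $p$.
\item\label{ZY4} If $m\in p\Lambda_{>0}$, then $Y\subset B(m)$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{ZY1}. Apply Lemma \ref{lem:expand} with $\psi_2,\ldots,\psi_r$ a basis of $v^\perp$.

\ref{ZY2}. If $\chi(v)$ is a unit, this follows from \ref{ZY1} and the description of $A[Z]$ in the same basis.
Otherwise write $v=v'+v''$, where $\chi(v')$ is a unit with $0<\chi(v')<\chi(v)$. Then $\chi(v'')$ is a positive unit too, and we apply \ref{F3}.

\ref{ZY3}. By Lemma \ref{lem:slope}, an element of $B^+$ of positive degree lies in $\fil^\nu_{(1,1,0,\ldots,0)}$ for all $\nu>\lambda$. Hence $dB^+\subset B^+$ by \ref{F1}.
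Since $p\lambda>\lambda$, property \ref{F4} gives $pB^+\subset B(1)$. Thus $pB^+\subset Z$.

\ref{ZY4}. Let $b\in B(1)$ have positive degree, and abbreviate its last variables by $u$. Then
\[db(s^mx;u)=m\,b(s^mx;s,u)+b(s^mx;x,u).\]
We have $mb\in Z$ by \ref{ZY3}. So the first summand has order $\le m\lambda$ by \ref{ZY2}, applied to the character $s^mx$.
The second summand has order $\le m\lambda$ because $b\in B(m)$. Therefore $db\in B(m)$.
\end{proof}

\section{The filtrations along the coordinate hyperplanes}

In this section $F\in\RSCNis$ and $S\in\Sm$. We prove that \eqref{intro:cech} is exact.

\begin{para}
Let $A$ be an abelian group with subgroups $A_1,\ldots,A_r$. For $J\subset\{1,\ldots,r\}$ put $A_J=\bigcap_{j\in J}A_j$, with $A_\emptyset=A$.
We denote by $C(A;A_\bullet)$ the chain complex with terms $C_i=\bigoplus_{|J|=i}A_J$, whose differential is the alternating sum of the inclusions.
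The {\em entries} of a chain are its components in the groups $A_J$.
We call the family $A_\bullet$ {\em exact} if $C(A;A_\bullet)$ has no homology in positive degrees.
\end{para}

\begin{lem}\label{lem:family}
\begin{enumerate}[label=(\arabic*)]
\item\label{fam1} A cycle whose entries all lie in one $A_j$ is a boundary.
\item\label{fam2} If $A_i\subset A_j$ for some $i\neq j$, then deleting $A_i$ from the family does not change the homology.
\item\label{fam3} A family which is totally ordered by inclusion is exact.
\end{enumerate}
\end{lem}
\begin{proof}
If one member of a family is the whole group, then its complex is the cone of an identity map, and so it is contractible.
For \ref{fam1} apply this to the subcomplex $C(A_j;A_\bullet\cap A_j)$.
For \ref{fam2} apply it to $C(A_i;(A_l\cap A_i)_{l\ne i})$, which up to a shift is the quotient by the complex of the smaller family.
Finally \ref{fam2} reduces \ref{fam3} to the trivial case $r\le1$.
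\end{proof}

\begin{prop}\label{prop:key}
Let $V=\Lambda^r$ with standard basis $e_1,\ldots,e_r$. Let $\chi\in V^\vee$ be such that all $m_j:=\chi(e_j)$ are positive and $m_1=1$.
Then for any $\lambda\in\Lambda_{>0}$ the submodules $A_j:=A_\chi\cap\fil_{e_j}^{m_j\lambda}$ form an exact family in $A:=A_\chi$.
\end{prop}
\begin{proof}
We use the notation of \ref{para:ZY}, so that $A_j=A_{e_j}$.
Let $\psi_1,\ldots,\psi_r$ be the basis dual to $e_1,\ldots,e_r$.
Then $\chi,\psi_2,\ldots,\psi_r$ is a basis of $V^\vee$ as well. Its dual basis consists of $e_1$ and the vectors $w_j=e_j-m_je_1$ for $j\ge 2$.
We expand the elements of $A$ in this basis as in Lemma \ref{lem:expand}.
If $m_j$ is a unit, then $A_j$ is given by Lemma \ref{lem:ZY}\ref{ZY1}. The other case occurs only for $p>0$ and is covered by the following claim.

\begin{claim}\label{claim:nonunit}
Assume $m_j\notin\Lambda^\times$. Then $\sum_\sigma b_\sigma\cdot\psi_\sigma$ lies in $A_j$ if and only if $b_\sigma\in Z$ whenever $j\in\sigma$, and $b_\sigma\in B(m_j)$ whenever $j\notin\sigma$.
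\end{claim}

We have $A[Z]\subset A_j$ by Lemma \ref{lem:ZY}\ref{ZY2}.
If $j\notin\sigma$, then $b\cdot\psi_\sigma\in A_j$ is equivalent to $b\in B(m_j)$, by \ref{F1}.
This proves the ``if'' part.
For the converse, note that the idempotents $\pi_i$ with $i\ne j$ from the proof of Lemma \ref{lem:expand} come from endomorphisms which fix $e_j$. Hence they preserve $A_j$.
So it suffices to consider an element
\[a=b_0(x;u)+b_1(x;u_j,u)\in A_j,\]
where $u=(u_i)_{i\in\sigma}$ for some $\sigma$ with $j\notin\sigma$, and to prove that $b_1\in Z$.

Write $m_j=q\kappa$, with $q>1$ a power of $p$ and $\kappa\in\Lambda^\times$.
By \ref{F2} we have $a\in\fil^{q\lambda}_{e_j/\kappa}$. Setting $u_j=1$ in $a(s^{e_j/\kappa}t)$, we find that
\[b_0(s^qx;u)+\kappa^{-1}b_1(s^qx;s,u)\]
has order $\le q\lambda$. On a sufficiently small lattice we take the transfer along the $q$th power map in the variable $s$. By Lemma \ref{lem:add}\ref{add2} we obtain that
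\[q\,b_0(sx;u)+\kappa^{-1}b_1(sx;s,u)\]
has order $\le\lambda$.
By Lemma \ref{lem:slope} we have $a\in\fil_{e_1}^\nu$ for all $\nu>\lambda$. Thus $b_0\in B^+$ by Lemma \ref{lem:expand}, and $qb_0\in B(1)$ by Lemma \ref{lem:ZY}\ref{ZY3}. It follows that
\[b_1(sx;s,u)=db_1(sx;u)-b_1(sx;x,u)\]
has order $\le\lambda$. The right hand side is an expansion as in Lemma \ref{lem:expand} for the coordinates $sx$, $x$, $u$.
That lemma gives $db_1\in B(1)$ and $b_1\in B(1)$. This proves Claim \ref{claim:nonunit}.

\medskip
Now consider $A^0=A[Z]\subset A^1=A[Y]\subset A^2=A$, and the complexes $C^i=C(A^i;A_\bullet\cap A^i)$.
The complex $C^0$ is contractible, since $A^0\subset A_j$ for all $j$.
It remains to show that $C^1/C^0$ and $C^2/C^1$ have no homology in positive degrees.

The quotient $C^1/C^0$ is the complex of the family $(A_j\cap A^1)/A^0$ in $A^1/A^0$. Put $\ol{B}=B(1)/Z$.
Suppose that $b,b'\in B(1)$ satisfy $b+db'\in Z$. Then $db'\in B(1)$, so $b'\in Z$, and then $b\in Z$.
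Hence $Y/Z=\ol{B}\oplus d\ol{B}$, with $d$ injective on $\ol{B}$. Since $b\cdot(\chi\wedge\omega)=db\cdot\omega$, this means that
\begin{equation}\label{eq:middle}
\bigoplus_n\ol{B}_n\otimes\textstyle\bigwedge^nV^\vee\to A^1/A^0,\qquad b\otimes\omega\mapsto b\cdot\omega,
\end{equation}
is bijective.
We assert that $(A_j\cap A^1)/A^0$ corresponds to $\bigoplus_n\ol{B}_n\otimes\bigwedge^ne_j^\perp$.
If $m_j$ is a unit, this is Lemma \ref{lem:ZY}\ref{ZY1}.
Otherwise Claim \ref{claim:nonunit} and Lemma \ref{lem:ZY}\ref{ZY4} show that it corresponds to $\bigoplus_n\ol{B}_n\otimes\bigwedge^nE_j$, where $E_j$ is spanned by $\chi$ and the $\psi_i$ with $i\ne1,j$.
As $p$ divides $m_j$, the submodules $E_j$ and $e_j^\perp$ agree modulo $p$. The assertion follows because $p\ol{B}=0$.

We decompose \eqref{eq:middle} according to the basis $\psi_\tau$, $\tau\subset\{1,\ldots,r\}$, of $\bigwedge V^\vee$.
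This writes $C^1/C^0$ as a direct sum of complexes of families in which each member is zero or the whole group. Such families are exact by Lemma \ref{lem:family}\ref{fam3}.

Finally, the terms of $C^2/C^1$ are the modules $A_J/(A_J\cap A^1)$. They vanish if some $m_j$ with $j\in J$ is a unit, because then $A_j\subset A^1$.
For the other $J$ they are given by Claim \ref{claim:nonunit}.
We find that $C^2/C^1$ is the direct sum over $\sigma\subset\{2,\ldots,r\}$ of the complexes of the following families in $(B/Y)_{|\sigma|}$.
The $j$th member is $(B(m_j)/Y)_{|\sigma|}$ if $m_j\notin\Lambda^\times$ and $j\notin\sigma$, and it is zero otherwise.
These families are totally ordered, hence exact.
\end{proof}

\begin{thm}\label{thm:torus}
In the situation of \ref{para:Mj}, assume that all $n_j\ge1$. Then $M_1,\ldots,M_r$ is an exact family in $M$.
\end{thm}
\begin{proof}
Put $C=C(M;M_\bullet)$. A zero-cycle on $T$ acts on $M$ by translation. This action preserves each $M_j$, so it defines an endomorphism of $C$.

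{\em 1st step: we may tensor with $\Lambda$.}
We show that the homology of $C$ has no $q$-torsion for a prime $q\ne p$.
Let $z$ be a cycle such that $qz$ is a boundary.
We apply Lemma \ref{lem:split} in the variable $s=t_1^{-1}$, with $R$ so large that all entries $a$ of $z$ satisfy the hypothesis of \ref{split2}--\ref{split4}.
Then $a-q\theta^*a$ differs from $\beta^*a$ by a section which does not depend on $t_1$. By Lemma \ref{lem:split}\ref{split3} with $l=n=1$, it lies in $M_1$.
Hence $z-\theta^*(qz)$ is a boundary by Lemma \ref{lem:family}\ref{fam1}, and so is $z$.

From now on $z$ is a cycle of positive degree in $C\otimes\Lambda$. Put $N=\Z^r$ and $V=\Lambda^r$.
By \ref{F5} it suffices to show that $z$ is a boundary in
\[\mathbf{C}=C\big(\bM(V);(\fil_{e_j}^{n_j})_j\big).\]

{\em 2nd step: we may assume that all entries of $z$ lie in $A_\chi$, for one surjection $\chi:N\to\Z$.}
Choose $R$ such that all entries of $z$ have modulus $(\P^1,R(0+\infty))^{\otimes r}\otimes S$. This property is preserved by translations.
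Write $|v|=\sum_j|v_j|$. For $0\neq v\in N$ and any entry $a$, the section $a(s^vt)$ then has modulus
\begin{equation}\label{eq:linear}
(\P^1,R|v|(0+\infty))\otimes T\times S.
\end{equation}
Let $\ell\ne p$ be a prime. A subgroup $N'$ with $\ell N\subset N'\subset N$ defines the subgroup scheme $\mu_{N'}=(N'/\ell N)\otimes\mu_\ell$ of $T$.
Let $\epsilon_{N'}$ be the average of the translations by $\mu_{N'}$. We have
\[1=\epsilon_N+\sum_{[N:N']=\ell}(\epsilon_{N'}-\epsilon_N),\qquad \epsilon_N=\epsilon_{N'}\epsilon_N.\]
Indeed, these are identities in the group algebra of $T[\ell](\ol{k})$ over $\Z[1/\ell]$, and they can be checked on characters.
So we may assume that all entries of $z$ lie in the image of $\epsilon_{N'}$, for a single $N'$ of index $\ell$. They are then pulled back from $(T/\mu_{N'})\times S$.

By Hermite's inequality, see for instance \cite[Proposition 1.6]{LLL}, $N'$ has a basis $v_1,\ldots,v_r$ with $|v_1|\le\cdots\le|v_r|$ and $\prod_i|v_i|\le c_r\ell$, where $c_r$ depends only on $r$.
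As all $|v_i|\ge1$, we get $|v_i|\le\sqrt{c_r\ell}$ for $i<r$.
We take $\ell\ge c_rR^2$, so that $R|v_i|\le\ell$ for $i<r$.

Let $a$ be an entry and $i<r$. Since $v_i\in N'$, the section $b=a(s^{v_i}t)$ is a pullback along the $\ell$th power map in $s$. Thus $b=[\ell]^*(\ell^{-1}[\ell]_*b)$.
By \eqref{eq:linear} the section $[\ell]_*b$ is tame. So $a$ is affine along $v_i$ by Lemma \ref{lem:add}\ref{add1}.
Let $\chi:N\to\Z$ be a surjection which kills $v_1,\ldots,v_{r-1}$.
Because $N'\otimes\Lambda=V$, these vectors form a basis of the kernel of $\chi$ on $V$. Hence $a\in A_\chi$ by Lemma \ref{lem:expand}.

{\em 3rd step: we may assume that all $m_j=\chi(e_j)$ are positive.}
Put $A_j=A_\chi\cap\fil_{e_j}^{n_j}$.
If some $m_j$ is zero, then $A_j=A_\chi$ by \eqref{eq:kernel}, and $z$ is a boundary.
If all $m_j$ are negative, we replace $\chi$ by $-\chi$.

Suppose that no $m_j$ is zero and that both signs occur.
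Choose $v_0\in N$ with $\chi(v_0)=1$. This gives a decomposition $T=\G_m\times T_0$, where $T_0$ is the kernel of $\chi$.
We apply Lemma \ref{lem:split} in the first variable, with a suitable $R$ and with $e$ large, and write each entry as $a=\alpha^*a+\beta^*a$.
The operators $\alpha^*$ and $\beta^*$ commute with substitutions in the variables of $T_0$, so both summands lie in $A_\chi$.
We have $\alpha^*a\in\fil^\nu_{v_0}$ for all $\nu$, because $\alpha^*a$ extends to $\A^1\times T_0\times S$.
By Lemma \ref{lem:split}\ref{split3} we have $\beta^*a\in\fil_{-v_0}^\nu$ for all $\nu\ge R/e$.
For $e$ large, Lemma \ref{lem:slope} applied to $\chi$ and to $-\chi$ yields
\[\alpha^*a\in A_j\ \text{ if } m_j>0,\qquad\beta^*a\in A_j\ \text{ if }m_j<0.\]
Consequently, if $a$ lies in some $A_j$, then so do both summands.
Thus $z=\alpha^*z+\beta^*z$ is a sum of two cycles, and each of them is a boundary by Lemma \ref{lem:family}\ref{fam1}.

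{\em 4th step: conclusion.}
Let $I$ be the set of indices $j$ for which $n_j/m_j$ is maximal.
By Lemma \ref{lem:slope} we have $A_i\subset A_j$ for $i\notin I$ and $j\in I$.
By Lemma \ref{lem:family}\ref{fam2} we may therefore replace $z$ by a homologous cycle of the complex $C(A_\chi;(A_j)_{j\in I})$.

Write $V=V_I\oplus V'$, where $V_I$ is spanned by the $e_j$ with $j\in I$ and $V'$ by the others.
After renumbering, $1\in I$ and $m_1$ divides $m_j$ in $\Lambda$ for all $j\in I$.
Let $\chi_I$ be the restriction of $\chi/m_1$ to $V_I$. Then $\chi_I(e_1)=1$, and $n_j=\chi_I(e_j)\,n_1$ for $j\in I$.
For a sufficiently small lattice $N''\subset V'$, the finitely many entries of $z$ come from the module $\bM(V_I)$ formed with $T_{N''}\times S$ in place of $S$.
After shrinking $N''$, they lie there in $A_{\chi_I}$ and in the required submodules $\fil_{e_j}^{n_j}$.
By Proposition \ref{prop:key} with $\lambda=n_1$, the cycle $z$ is a boundary in the resulting complex. That complex maps to $\mathbf{C}$, which completes the proof.
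\end{proof}

\section{Purity and the Gersten resolution}

In this section $F\in\RSCNis$. We prove Theorem \ref{intro:thm}.

\begin{lem}\label{lem:acyclic}
Let $G\in\CI$ and let $K$ be a function field over $k$. Let each of $\sP_1,\ldots,\sP_c$ be either $\G_m$ or a pair $(\A^1,n\cdot0)$ with $n\ge0$. Then the sheaf $G_{\sP_1\otimes\cdots\otimes\sP_c\otimes\Spec K}$ has no higher cohomology.
\end{lem}
\begin{proof}
Let $\sP$ be one of these pairs, with underlying scheme $P$, and let $\sX=(X,D)$ be an SNC pair.
Consider the inclusion $j:P\times X\to\P^1\times X$ and the projection $\pi:\P^1\times X\to X$.
By Theorem \ref{thm:Saito}\ref{Saito3} we have $Rj_*G_{\sP\otimes\sX}=j_*G_{\sP\otimes\sX}$.
The kernel and cokernel of $G_{\bcube\otimes\sX}\to j_*G_{\sP\otimes\sX}$ are supported on $\{0,\infty\}\times X$, so they are acyclic for $\pi_*$.
By Theorem \ref{thm:Saito}\ref{Saito2} it follows that
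\[R(\pi j)_*G_{\sP\otimes\sX}=(G^{\sP})_{\sX}.\]
Since $G^{\sP}\in\CI$, we can remove the factors $\sP_i$ one after the other. The lemma follows by taking the stalk at the generic point of a smooth model of $K$.
\end{proof}

\begin{thm}\label{thm:purity}
Let $(X,D)$ be an SNC pair and let $x\in X^{(c)}$, with residue field $K$. Then
\[H^i_x(X,\tF_{(X,D)})=0\quad\text{for all }i\ne c.\]
Choose a regular system of parameters $t_1,\ldots,t_c$ at $x$ such that $D$ is defined there by $t_1^{n_1}\cdots t_c^{n_c}$, with $n_j\ge0$. Then, with the notation of \ref{para:Mj} for $r=c$ and $S=\Spec K$,
\[H^c_x(X,\tF_{(X,D)})\cong F(\G_{m,K}^c)\big/(M_1+\cdots+M_c).\]
\end{thm}
\begin{proof}
As $k$ is perfect, $\sO^h_{X,x}$ is isomorphic to the henselization of $K[t_1,\ldots,t_c]$ at the origin, see \cite[Lemma 6.1]{S-purity}.
By excision we may assume that $X=\A^c_K$, $D=\sum_jn_jH_j$ and $x=0$.

For $S\in\Sm$ let $E(S)$ be the \v{C}ech complex with terms
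\[E_i(S)=\bigoplus_{|J|=i}\tF\Big(\big(\A^c\setminus\textstyle\bigcup_{j\notin J}H_j,\ \sum_{j\in J}n_jH_j\big)\otimes S\Big).\]
We cover $X\setminus\{x\}$ by the open sets $t_j\ne0$. Lemma \ref{lem:acyclic} then gives
\[H^i_x(X,\tF_{(X,D)})=H_{c-i}(E(\Spec K)).\]
This yields the formula for $i=c$. It remains to show that $E(S)$ has no homology in positive degrees, for all $S\in\Sm$. We use induction on the number of indices $j$ with $n_j=0$.

If there is none, then $E(S)=C(M;M_\bullet)$, by Proposition \ref{prop:ZN} applied to the parameter schemes $\G_m^{c-|J|}\times S$. The statement is then Theorem \ref{thm:torus}.

If $n_c=0$, then $E(S)$ is the cone of the restriction $E'(\A^1\times S)\to E'(\G_m\times S)$, where $E'$ is the complex for $n_1,\ldots,n_{c-1}$.
By induction it suffices to show that this map is injective on $H_0$.
The finite correspondence $\alpha$ from Lemma \ref{lem:split} gives a map of complexes in the opposite direction.
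By Lemma \ref{lem:split}\ref{split1}, any given element of $E'_0(\A^1\times S)$ is fixed by the composition once $e$ is large. This proves the injectivity.
\end{proof}

\begin{prop}\label{prop:Zar}
Let $G\in\CI$ and let $\sX=(X,D)$ be an SNC pair. Let $\epsilon:X_{\Nis}\to X_{\Zar}$ be the change of sites. Then $R^i\epsilon_*G_{\sX}=0$ for all $i>0$.
\end{prop}
\begin{proof}
It suffices to treat the stalk at a closed point $x$. We argue for all $G$ and $\sX$ at once, by induction on the number of components of $D$ through $x$.

{\em 1st case: $D=\emptyset$.} A class $\gamma\in H^i(X,G)$ with $i>0$ vanishes generically, so it has support in a nowhere dense closed subset $W$. We may assume $x\in W$.
We use Gabber's presentation lemma, see \cite[Theorem 3.1.1]{CTHK}, and \cite{HK} for finite $k$.
After shrinking $X$ around $x$, it gives an \'etale map $X\to\A^1\times U$, with $U\in \Sm$, which identifies $W$ with a closed subset that is finite over $U$ and is a Nisnevich neighborhood of that subset.
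By excision, $\gamma$ is the pullback of a class $\gamma'\in H^i(\P^1\times U,G)$ which vanishes on $\infty\times U$.

By Theorem \ref{thm:Saito}\ref{Saito2}, the image of $\gamma'$ in the cohomology of $(\P^1,1)\otimes U$ comes from $U$. Restriction to $\infty\times U$ shows that this image is zero.
Thus $\gamma'$ vanishes on $0\times U$.
The same argument for $\bcube\otimes U$ now shows that $\gamma'$ vanishes on $\A^1\times U$. Hence $\gamma=0$.

{\em 2nd case: $x\in|D|$.} We may assume that $X$ is \'etale over $\A^d$ and that $D$ is the pullback of $\sum_jn_jH_j$, with $n_1>0$ and with all components passing through $x$.
Put $\sP=(\P^1,n_1\cdot0+\infty)$ and $\sX'=(\A^{d-1},\sum_{j\ge2}n_jH_j)$.
The map $G_{\bcube\otimes\sX'}\to G_{\sP\otimes\sX'}$ is injective, and its cokernel is supported on $0\times\A^{d-1}$.
Taking direct images to $\A^{d-1}$ and using Theorem \ref{thm:Saito}\ref{Saito2}, we see that this cokernel is $Q_{\sX'}$, where $Q=G^{\sP}/G$.
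Evaluation at $1\in\P^1$ makes $Q$ a direct summand of $G^{\sP}$, so $Q\in\CI$.
Let $\iota:H\to X$ be the pullback of $H_1$ and put $D'=D-n_1H$. We obtain an exact sequence
\[0\to G_{(X,D')}\to G_{(X,D)}\to\iota_*Q_{(H,D'_{|H})}\to0.\]
The induction hypothesis applies to both outer terms.
\end{proof}

\begin{cor}\label{cor:Gersten}
Let $(X,D)$ be an SNC pair. The Cousin complex
\[\bigoplus_{x\in X^{(0)}}F(x)\to\bigoplus_{x\in X^{(1)}}H^1_x(X,\tF_{(X,D)})\to\bigoplus_{x\in X^{(2)}}H^2_x(X,\tF_{(X,D)})\to\cdots\]
is the same for the Zariski and the Nisnevich topology, and it computes the cohomology of $\tF_{(X,D)}$ in both.
Its localization at the spectrum $W$ of a local ring of $X$ is a resolution of $\tF(W,D_W)$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:Zar}, Zariski and Nisnevich cohomology agree, with or without supports.
By Theorem \ref{thm:purity}, the first page of the coniveau spectral sequence is concentrated in one row, which is the displayed complex.
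The same holds for $W$, and a local scheme has no higher Zariski cohomology.
\end{proof}

\begin{cor}\label{cor:gr}
Let $(X,D)$ be an SNC pair.
\begin{enumerate}[label=(\arabic*)]
\item\label{gr1} Let $W\subset X$ be closed of codimension $\ge c$. Then the restriction
\[H^i(X,\tF_{(X,D)})\to H^i(X\setminus W,\tF_{(X,D)})\]
is bijective for $i\le c-2$ and injective for $i=c-1$.
\item\label{gr2} Let $0\le D'\le D$ and $x\in X^{(c)}$. Then
\[H^i_x\big(X,\tF_{(X,D)}/\tF_{(X,D')}\big)=0\quad\text{for all }i\neq c-1.\]
\end{enumerate}
\end{cor}
\begin{proof}
\ref{gr1}. By Theorem \ref{thm:purity} and the coniveau spectral sequence with supports, we have $H^i_W(X,\tF_{(X,D)})=0$ for $i<c$.

\ref{gr2}. For $i<c-1$ this follows from Theorem \ref{thm:purity} and the long exact sequence.
For $i>c-1$ it follows from the bound on the Nisnevich cohomological dimension, since the quotient is supported on $|D|$.
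\end{proof}

\begin{rmk}\label{rmk:sharp}
Theorem \ref{thm:purity} fails for general divisors, even if $F$ is homotopy invariant.
Let $F=K^M_2$, $X=\A^3$ and $D=\{t_1t_2=t_3^2\}$, and let $j$ be the inclusion of the complement of $D$.
Then $\tF_{(X,D)}=j_*F$.
By the Gersten resolution of $F$, the stalk of $R^1j_*F$ at a point of $D$ is the divisor class group of the henselization of $D$ at that point.
So $R^1j_*F$ is a nonzero sheaf supported at the origin.
Since $Rj_*F$ has no cohomology with support in the origin, we get $H^2_0(X,j_*F)=(R^1j_*F)_0\neq0$, although the origin has codimension $3$.
\end{rmk}

\end{document}
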